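\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{observation}{Observation}
\newtheorem{brarule}{Branching Rule}
\newcommand{\Oh}{\mathcal{O}}

\begin{document}

\title{Enumerating Minimal Connected Dominating Sets with Two Branching Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Abu-Khzam, Fernau, Gras, Liedloff and Mann proved that the minimal connected
dominating sets of a graph of order~$n$ can be listed in time $\Oh(1.9896^n)$
and polynomial space. Their algorithm has eleven branching rules and five
reduction rules. We give a short, self-contained proof of their theorem, with
the slightly better bound $\Oh(1.9889^n)$. It needs two branching rules, one
lemma on paths and two numerical inequalities. The idea is that a vertex either
joins at least three new vertices to a fixed root, or reveals a combination of
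at most five decisions that no minimal solution makes. An optional refinement
of the second rule gives $\Oh(1.9662^n)$ on all graphs, which is also below the
bound $\Oh(1.9767^n)$ known for 2-degenerate graphs.
\end{abstract}

\section{Introduction}

An input-sensitive enumeration algorithm lists all vertex sets with a given
property in a time that is measured by the order~$n$ of the graph alone. The
first goal is to beat the inspection of all $2^n$ subsets. For local
properties, branching often achieves this. For instance, the minimal dominating
sets can be listed in time $\Oh(1.7159^n)$~\cite{FGPS08}.

Connectivity is not local, and minimal \emph{connected} dominating sets have
been harder to handle. Fomin, Grandoni and Kratsch~\cite{FGK08} found one of
minimum size in time $\Oh(1.9407^n)$. Golovach, Heggernes and
Kratsch~\cite{GHK16} enumerated them in several graph classes and asked for a
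bound below $2^n$ in general. Lokshtanov, Pilipczuk and Saurabh~\cite{LPS18}
gave the first one, $2^{(1-\epsilon)n}n^{\Oh(1)}$ with $\epsilon$ about
$10^{-50}$. Abu-Khzam, Fernau, Gras, Liedloff and Mann~\cite{AFGLM22} then
reached $\Oh(1.9896^n)$ with polynomial space, and we know of no later
improvement or simplification. They first solve the problem on 2-degenerate
graphs, in time $\Oh(1.9767^n)$, and then analyze their rules a second time
with a finer measure. They also construct graphs with $\Omega(1.4890^n)$
solutions.

In this paper, we reprove their upper bounds with much less case analysis. Two
changes make this possible. First, we treat a path through already chosen
vertices as if it were an edge, and we only record which vertices are joined to
one root in this sense. The components of the partial solution then need
neither rules nor a term in the measure. Second, we do not distinguish the
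configurations around a vertex of small degree. We only show that each of them
contains a forbidden pattern on at most five vertices.

Several ingredients are not new. Branching next to a connected set that grows
from a root goes back to~\cite{FGK08}. That every vertex of a minimal solution
is a cut vertex or has a private neighbor is used in~\cite{AFGLM22,LPS18}, and
Lemma~\ref{lem:key} is a form of this fact. From~\cite{AFGLM22} we take the
idea of rewarding newly dominated vertices in the measure, so that three of
them pay for a binary branching. Our Branching Rules~\ref{br:large}
and~\ref{br:many} are counterparts of their Branching Rules~11 and~10 (numbered
as in the arXiv version). Branching on a forbidden pattern is the clause
branching of Monien and Speckenmeyer~\cite{MS85}. Our proofs do not rely on any
result of these papers.

\section{Definitions, Preliminaries and Summary of Main Results}

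Throughout, $G=(V,E)$ is a finite simple undirected graph of order $n\geq1$. A
set $D\subseteq V$ is a \emph{connected dominating set}, or CDS, if $G[D]$ is
connected and each vertex outside~$D$ has a neighbor in~$D$. It is
\emph{minimal} if no proper subset is a CDS.

For $X\subseteq V$, an \emph{$X$-path} is a path whose inner vertices all lie
in~$X$. Its ends are arbitrary, so single vertices and single edges are always
$X$-paths. A walk with all inner vertices in~$X$ can be shortened to an
$X$-path with the same ends.

\begin{observation}\label{obs:paths}
Let $r\in D\subseteq V$. Then $D$ is a CDS if and only if every vertex of~$G$
is joined to~$r$ by a $D$-path.
\end{observation}

\begin{proof}
If $D$ is a CDS, then from any vertex we can enter~$D$ in at most one step and
continue to~$r$ inside $G[D]$. Conversely, a $D$-path from~$v$ to~$r$ lies in
$G[D]$ if $v\in D$, and its second vertex dominates~$v$ if $v\notin D$.
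\qed\end{proof}

In particular, supersets of a CDS are CDS. Minimality can therefore be tested
in polynomial time by deleting one vertex at a time.

Section~\ref{sec:main} contains the whole proof of the bound $\Oh(1.9889^n)$,
and hence of the main theorem of~\cite{AFGLM22}. Section~\ref{sec:refined} is
needed only for the sharper bound $\Oh(1.9662^n)$.

\section{A CDS enumeration algorithm with two branching rules}\label{sec:main}

An \emph{instance} consists of disjoint sets $S,O\subseteq V$ and a \emph{root}
$r\in S$. Its \emph{solutions} are the minimal CDS~$D$ of~$G$ with
$S\subseteq D$ and $D\cap O=\emptyset$. The vertices of
$V'=V\setminus(S\cup O)$ are \emph{undecided}, and to \emph{decide} one is to
put it into $S$ or~$O$. Write $V=\{v_1,\dots,v_n\}$. We start from the $n$
instances with $r=v_i$, $S=\{v_i\}$ and $O=\{v_1,\dots,v_{i-1}\}$. Each minimal
CDS is a solution of exactly one of them.

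Two vertices are \emph{linked} if an $S$-path joins them. We write
\begin{align*}
U&=\{v\in V\mid v\text{ is not linked to }r\},\\
Z(v)&=\{z\in V'\setminus\{v\}\mid z\text{ is linked to }v\}
\qquad\text{for }v\in V.
\end{align*}
These sets can be computed by graph search.

If $Z(r)=\emptyset$, the instance is a \emph{leaf}, and we output~$S$ if it is
a minimal CDS. There is no other solution~$D$: on a path in $G[D]$ from~$r$ to
$D\setminus S$, the first vertex outside~$S$ would belong to $Z(r)$.

In every other instance, we fix some $x\in Z(r)$ and set
\[
Y=\{y\in U\mid y\text{ is linked to }x\},\qquad Y'=Y\cap V'.
\]
Note that $x\notin Y$ and that $x\in Z(y)$ for all $y\in Y$. The following
lemma is all that we need to know about minimal CDS.

\begin{lemma}\label{lem:key}
Let $D$ be a solution of the instance.
\begin{enumerate}
\item[(a)] For every $y\in Y$, we have $D\cap Z(y)\neq\emptyset$.
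\item[(b)] If $x\in D$ and $D\cap Y'=\emptyset$, then $D\cap Z(y)=\{x\}$ for
some $y\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a $D$-path from~$y$ to~$r$. As $y\in U$, it has an inner vertex
outside~$S$. The first such vertex lies in $D\cap Z(y)$.

(b) Let $D'=D\setminus\{x\}$, so that $S\subseteq D'$. Call a vertex
\emph{safe} if a $D'$-path joins it to~$r$. We claim that every $v\notin Y$ is
safe. Take a $D$-path from~$v$ to~$r$. We may assume that $x$ is an inner
vertex of it. Go back from~$x$ towards~$v$, and stop at the first vertex
$u\neq x$ that equals~$v$ or lies outside~$S$. Then $u$ is linked to~$x$.
Moreover, $u\notin Y$, because $u=v$ or $u\in D\cap V'$. By the definition
of~$Y$, the vertex~$u$ is linked to~$r$. Following our path from~$v$ to~$u$ and
then an $S$-path to~$r$ shows that $v$ is safe.

Since $D$ is minimal, $D'$ is not a CDS. By Observation~\ref{obs:paths}, some
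vertex~$y$ is not safe, and $y\in Y$ by the claim. Suppose that $D'$ contains a
vertex $z\in Z(y)$. Then $z\in D\cap V'$, so $z\notin Y$ and $z$ is safe. As
$y$ is linked to $z\in D'$, it is safe as well, a contradiction. Hence
$D\cap Z(y)=\{x\}$.
\qed\end{proof}

We analyze the algorithm by measure-and-conquer~\cite{FK10}, written
multiplicatively. For constants $a,c>1$, the \emph{weight} of an instance is
\[
w=a^{|V'|}\,c^{|U|},\qquad\text{so that}\quad 1\leq w\leq(ac)^n .
\]
The \emph{cost} of a branching is the total weight of the instances that it
creates, divided by~$w$.

\begin{observation}\label{obs:weight}
Deciding $j$ vertices divides the weight by at least $a^j$. If one of these
decisions puts $x$ into~$S$, the weight is divided by at least $a^jc^{|Y|}$.
\end{observation}

\begin{proof}
As $S$ only grows, no vertex enters~$U$. Once $x\in S$, every vertex of~$Y$ is
linked to~$r$ through~$x$ and thus leaves~$U$.
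\qed\end{proof}

\begin{brarule}\label{br:large}
If $|Y|\geq3$, create two branches: one with $x$ in~$O$ and one with $x$
in~$S$.
\end{brarule}

The two branches partition the solutions. By Observation~\ref{obs:weight}, the
cost is at most $a^{-1}+a^{-1}c^{-3}$.

For the case $|Y|\leq2$, call a pair $(P,Q)$ of disjoint subsets of~$V'$ a
\emph{forbidden pattern} if no solution contains~$P$ and is disjoint from~$Q$.

\begin{lemma}\label{lem:pattern}
If $|Y|\leq2$, then a forbidden pattern $(P,Q)$ with $1\leq|P\cup Q|\leq5$ can
be found in polynomial time.
\end{lemma}

\begin{proof}
If $Z(y)\subseteq Y\cup\{x\}$ for some $y\in Y$, take $(\emptyset,Z(y))$. This
pattern contains~$x$, has at most two vertices, and is forbidden by
Lemma~\ref{lem:key}(a).

Otherwise, choose $z_y\in Z(y)\setminus(Y\cup\{x\})$ for each $y\in Y$, and
take
\[
P=\{x\}\cup\{z_y\mid y\in Y\},\qquad Q=Y'.
\]
These sets are disjoint and have at most $1+2|Y|\leq5$ vertices together. A
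solution that contains~$P$ and avoids~$Q$ would contain both $x$ and~$z_y$ for
every $y\in Y$. This contradicts Lemma~\ref{lem:key}(b), also when
$Y=\emptyset$.
\qed\end{proof}

A vertex is decided \emph{according to} $(P,Q)$ if it goes from~$P$ into~$S$ or
from~$Q$ into~$O$. The opposite decision is \emph{against} $(P,Q)$.

\begin{brarule}\label{br:pattern}
If $|Y|\leq2$, take $(P,Q)$ from Lemma~\ref{lem:pattern} and write
$P\cup Q=\{p_1,\dots,p_k\}$. For $i=1,\dots,k$, create a branch that decides
$p_1,\dots,p_{i-1}$ according to $(P,Q)$ and $p_i$ against it.
\end{brarule}

Every solution deviates from the pattern at a unique first vertex~$p_i$, so
these branches partition the solutions, too. Branch~$i$ decides $i$ vertices,
and the cost is at most $a^{-1}+\dots+a^{-k}$, where $k\leq5$.

\begin{theorem}\label{thm:main}
The minimal CDS of a graph of order~$n$ can be enumerated, each exactly once,
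in time $\Oh(1.9889^n)$ and polynomial space.
\end{theorem}

\begin{proof}
We explore the search trees of the $n$ initial instances depth-first. Every
instance is a leaf or is subject to one of the two rules. Each branch decides a
vertex, so the depth is at most~$n$ and the space is polynomial. As both rules
partition the solutions, every minimal CDS is output exactly once.

Let $a=1.966$ and $c=1.0116$. Then both rules have cost at most~$1$:
\begin{itemize}
\item The inequality $a^{-1}+a^{-1}c^{-3}\leq1$ is equivalent to
$(a-1)c^3\geq1$, and $(a-1)c^3>0.966\cdot1.0352>1$.
\item The inequality $a^{-1}+\dots+a^{-5}\leq1$ is equivalent to
$(2-a)a^5\leq1$, and $(2-a)a^5<0.034\cdot29.4<1$.
\end{itemize}
Every leaf has weight at least~$1$. By induction, the search tree of an
instance of weight~$w$ has at most~$w$ leaves. We spend polynomial time per
node, so the total time is $(ac)^nn^{\Oh(1)}$, and $ac=1.9888056<1.9889$.
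\qed\end{proof}

\section{Refining the second rule}\label{sec:refined}

Branching Rule~\ref{br:pattern} uses at most one vertex~$z_y$ for each
$y\in Y$, and its analysis ignores that $U$ shrinks. To gain on both points, we
keep Branching Rule~\ref{br:large} and replace Branching Rule~\ref{br:pattern}
by the next two rules.

\begin{brarule}\label{br:few}
If $|Y|\leq2$ and $|Z(y)|\leq3$ for some $y\in Y$, branch as in Branching
Rule~\ref{br:pattern}, with the pattern $(\emptyset,Z(y))$.
\end{brarule}

This pattern is forbidden by Lemma~\ref{lem:key}(a). The branches partition the
solutions, at a cost of at most $a^{-1}+a^{-2}+a^{-3}$.

In the remaining case, $|Y|\leq2$ and $|Z(y)|\geq4$ for all $y\in Y$. As
$y\notin Z(y)$, at most two vertices of $Z(y)$ lie in $Y\cup\{x\}$. So for each
$y\in Y$, we can fix a set $Z_y\subseteq Z(y)\setminus(Y\cup\{x\})$ of size
two.

\begin{brarule}\label{br:many}
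In this case, write $Y'=\{y_1,\dots,y_k\}$ and create the following branches.
\begin{enumerate}
\item One branch with $x$ in~$O$.
\item For each $i=1,\dots,k$, a branch with $x,y_i$ in~$S$ and
$y_1,\dots,y_{i-1}$ in~$O$.
\item For each $y\in Y$, a branch with $x$ in~$S$ and $Y'\cup Z_y$ in~$O$.
\end{enumerate}
\end{brarule}

\begin{lemma}\label{lem:many}
Every solution is a solution of at least one branch of Branching
Rule~\ref{br:many}. The cost of the rule is at most the larger of
\[
a^{-1}+a^{-2}+a^{-3}\qquad\text{and}\qquad
a^{-1}+c^{-2}\bigl(a^{-2}+a^{-3}+2a^{-5}\bigr).
\]
\end{lemma}

\begin{proof}
The first two items cover the solutions that avoid~$x$ or meet~$Y'$. By
Lemma~\ref{lem:key}(b), every other solution avoids $Z_y$ for some $y\in Y$, so
the third item covers it.

Let $d=|Y|$, so that $0\leq k\leq d\leq2$. By Observation~\ref{obs:weight}, the
cost is at most
\[
a^{-1}+c^{-d}f(k),\qquad\text{where}\quad
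f(k)=\sum_{i=1}^{k}a^{-i-1}+d\,a^{-k-3}.
\]
If $d\leq1$, then $f(k)$ is $0$, $a^{-3}$ or $a^{-2}+a^{-4}$, which gives the
first bound. If $d=2$, then $f(k+1)-f(k)=a^{-k-4}(a^2-2a+2)>0$. Hence
$f(k)\leq f(2)$, which gives the second bound.
\qed\end{proof}

\begin{theorem}\label{thm:refined}
The minimal CDS of a graph of order~$n$ can be enumerated, each exactly once,
in time $\Oh(1.9662^n)$ and polynomial space.
\end{theorem}

\begin{proof}
We use Branching Rules~\ref{br:large}, \ref{br:few} and~\ref{br:many}. The
branches of the last rule may share solutions. Therefore, a leaf outputs a
minimal CDS~$S$ only if, at each of its ancestors, we took the first branch
that has this set as a solution. This can be checked on the recursion stack in
polynomial time, and it selects exactly one leaf for each minimal CDS.

Let $a=1.894$ and $c=1.0381$. Then
\begin{align*}
(a-1)c^3&>0.894\cdot1.1187>1,\\
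a^{-1}+a^{-2}+a^{-3}&<0.5280+0.2788+0.1472<1,\\
a^{-1}+c^{-2}\bigl(a^{-2}+a^{-3}+2a^{-5}\bigr)
 &<0.5280+\frac{0.2788+0.1472+0.0821}{1.0776}<1.
\end{align*}
So all three rules have cost at most~$1$. As in the proof of
Theorem~\ref{thm:main}, the space is polynomial and the time is
$(ac)^nn^{\Oh(1)}$, now with $ac=1.9661614<1.9662$.
\qed\end{proof}

\begin{corollary}
Every graph of order~$n$ has $\Oh(1.9662^n)$ minimal CDS.
\end{corollary}

\section{Conclusions and Open Problems}

Two branching rules suffice for the upper bound of~\cite{AFGLM22} on general
graphs. A refinement of one of them also covers their bound for 2-degenerate
graphs, without any use of degeneracy.

The distance to the lower bound $\Omega(1.4890^n)$ remains large. Our first
rule alone limits what this weight function can show: $(a-1)c^3\geq1$ implies
$(ac)^3\geq a^3/(a-1)\geq27/4$, that is, $ac>1.889$. Can minimality also be
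exploited when $|Y|\geq3$, without a long case analysis? Our algorithms give no
useful guarantee on the delay between two outputs, and we refer
to~\cite{AFGLM22} for the obstacles to polynomial delay.

\end{document}
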